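\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adapt}{\mathrm{ADAPT}}
\newcommand{\skadpt}{\mathrm{SKIP\_ADAPT}}
\newcommand{\utility}{\mathrm{utility}}
\newcommand{\mpk}{\textsf{MPK}}
\allowdisplaybreaks

\title{Pandora's Knapsack via Skipping:\\ The Adaptivity Gap Is Between $2$ and $16/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{Pandora's Knapsack}, the version of stochastic knapsack in which an item must be paid for before its size is seen. Barak, Berlin, Cohen, Eden, Porat, and Talgam-Cohen showed that \emph{skipping-adaptive} policies, which fix an order of the items together with one execution mode and one threshold per item, lose only a constant factor against full adaptivity. Their constant is $8$ in pseudo-polynomial time and $32$ in polynomial time.

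We show that the true constant lies between $2$ and $16/7<2.286$. The upper bound is achieved in polynomial time, with sizes written in binary and no extra capacity. When every item has at least $K$ identical copies, the gap tends to exactly $2$ as $K$ grows.

We do not determine the constant for general instances, and we prove that rounding the natural time-indexed LP cannot bring it down to $2$. If an item may appear in the order more than once, a deterministic polynomial-time algorithm achieves $2+\eps$. This algorithm also applies to correlated stochastic knapsack, where the known $(2+\eps)$-approximation needs unary sizes.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Stochastic Knapsack with Costs.}
Consider a laboratory that has an instrument for one day and a list of experiments to run on it. Each experiment uses up materials as soon as it starts, lasts a random amount of time, and is useful only if it ends before the day does. The best plan may be a huge decision tree. The laboratory would prefer a checklist: go down the list, and run an experiment unless it is already later than the time written next to it. How much does the checklist lose?

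Barak et al.~\cite{BBCEPT} formalized such questions as \emph{Pandora's Knapsack}, an extension of the stochastic knapsack problem of Dean, Goemans, and Vondr\'ak~\cite{DGV}. Let $\alpha$ be the largest ratio between the cost of a job and its expected net utility in an empty knapsack. They proved that a fixed order loses a factor of $\Theta(\alpha)$, and that a fixed order with adaptive stopping loses $\Theta(\sqrt\alpha)$. Checklists, which they call \emph{skipping-adaptive} policies, lose only a constant~\cite[Theorem~5.1]{BBCEPT}.

\paragraph{How Much Does Skipping Lose?}
Skipping is thus the first level of their hierarchy that works for all instances, and its constant is the price of simplicity. The analysis in~\cite{BBCEPT} gives $8$. It loses another factor of $4$ to run in polynomial time, and it needs extra capacity for continuous distributions. No lower bound on the constant is given there. We determine it to within a factor of $8/7$.

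\subsection{Our Model}

We use the multi-choice model \mpk\ of~\cite{BBCEPT} without change. A job has several modes, each with its own cost and size distribution. We compare three classes of policies, defined formally in Section~\ref{sec:model}.
\begin{itemize}
\item \emph{Skipping-adaptive policies} follow a checklist on which each job appears at most once, in a mode fixed in advance.
\item \emph{Revisiting policies} follow a checklist on which a job may appear several times, though it is run at most once.
\item \emph{Fully-adaptive policies} are unrestricted.
\end{itemize}

\subsection{Our Results}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Policy class & Lower bound & Upper bound (polynomial time)\\
\midrule
Skipping, previously \cite{BBCEPT} & -- & $32$ ($8$ in pseudo-polynomial time)\\
Skipping & $2$ (Thm.~\ref{thm:lb}) & $16/7$ (Thm.~\ref{thm:main})\\
Skipping, $K$ copies of each item & $2$ (Thm.~\ref{thm:lb}) & $2+O(\sqrt{\log K/K})$ (Thm.~\ref{thm:copies})\\
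Revisiting & -- & $2+\eps$, deterministic (Thm.~\ref{thm:revisit})\\
\bottomrule
\end{tabular}
\caption{Worst-case gaps from the optimal fully-adaptive policy.}
\end{table}

\paragraph{The Skipping Gap.}
Our main result is a polynomial-time algorithm whose skipping-adaptive policy earns at least $7/16$ of the fully-adaptive optimum. The resulting bound on the gap holds for arbitrary size distributions, with no extra capacity. We complement it with a lower bound of $2$. The lower bound uses identical items, and it is asymptotically tight on instances with many copies of each item.

\paragraph{The Limit of LP Rounding.}
Ma~\cite{Ma} showed that adaptive policies can collect half the value of a time-indexed LP. The natural way to close our gap would be to prove the same for skipping-adaptive policies. This statement is false (Proposition~\ref{prop:barrier}).

\paragraph{Revisiting Policies.}
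Once items may be listed repeatedly, we obtain Ma's ratio of $2+\eps$ deterministically and for binary sizes. Section~\ref{sec:app} draws the consequence for correlated stochastic knapsack.

\subsection{Our Techniques}

\paragraph{Lower Bounds.}
Costs and exponentially separated sizes let us tie each mode to a single moment of time. A skipping-adaptive policy must then book a moment for each job in advance, and it loses the job if the machine is busy at that moment. This is a single-server loss system. With memoryless service and offered load one, Poisson arrivals are lost half the time. A quadratic potential shows that no booking pattern does appreciably better.

\paragraph{Upper Bounds.}
Each item independently picks a mode and a start time. We calibrate the probabilities so that each option is executed with a $\gamma$ fraction of its LP weight, and we must show that the probabilities of one item sum to at most one. The difficulty is that an item which picks a late time is absent at its early times. Its absence can let in a long job that blocks the late time.

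We therefore couple the runs with and without the item. Once both are free at the same moment, they agree forever. Until then, the first is busy whenever the second is free. So an early option can only hurt at times when the second run is busy, and it must help at all intervening times when that run is free. An integral inequality weighs these two effects and yields $\gamma=0.438$.

\subsection{Related Work}

\paragraph{The benefit of adaptivity.}
Without costs and modes, a fixed order is a $4$-approximation~\cite{DGV}. A policy with $\tilde O(1/\eps)$ adaptive queries achieves $3+\eps$~\cite{BT}, and a fully-adaptive one achieves $2+\eps$~\cite{Bhalgat}. For rewards correlated with sizes, Gupta et al.~\cite{GKMR} gave the $8$-approximation on which~\cite{BBCEPT} builds. The work closest to ours is Ma's $(2+\eps)$-approximation~\cite{Ma}. It needs unary sizes, and its policy considers each item at many times, so it is not skipping-adaptive. Li and Yuan~\cite{LY} achieve $1+\eps$ with extra capacity.

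\paragraph{LP-based approach.}
Our LP is Ma's, with modes added. Calibrating probabilities so as to meet a fixed fraction of an LP solution is an idea of Alaei~\cite{Alaei} and Ma~\cite{Ma}, and Ma also estimates the probabilities by simulation. Our backward sweep is a stochastic form of the interval scheduling algorithms of Bar-Noy et al.~\cite{BarNoy} and Berman and DasGupta~\cite{BD}. Similar backward recursions are used for reusable resources~\cite{RST}.

\paragraph{Hard instances.}
Using a rare overflow to cancel the utility of a costly item is a device from~\cite{BBCEPT}. Exponentially separated sizes are common in lower bounds for correlated knapsack; see, e.g.,~\cite{AS}.

\section{Model: Policies, Runs and Fractional Schedules}\label{sec:model}

An instance $I$ of \mpk\ has $n$ items and capacity $1$. Item $i$ has a value $v_i\ge0$ and $m$ \emph{choices}. Choice $j$ has a cost $p_i^j\ge0$ and a random size $s_{ij}\ge0$. A policy attempts items one at a time, each at most once and with one choice. It pays the cost and then sees the size, which is drawn independently. It collects $v_i$ if the total size is still at most $1$; otherwise the process ends.

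We view the used capacity $S$ as time. Attempting $(i,j)$ at time $t\in[0,1]$ has expected utility
\[
w_{ij}(t):=v_i\Pr[s_{ij}\le1-t]-p_i^j ,
\]
which is non-increasing and left-continuous in $t$. The expected utility of a policy is the expected sum of $w_{ij}(S)$ over its attempts. Let $\adapt(I)$ be its supremum over all policies. We assume $w_{\max}:=\max_{i,j}w_{ij}(0)>0$, so that $w_{\max}\le\adapt(I)\le nw_{\max}$.

Running times refer to explicitly listed finite distributions, with all numbers rational and written in binary. All other statements hold for arbitrary distributions.

\begin{definition}[Entries and policies]
An \emph{entry} is a triple $a=(i_a,j_a,t_a)$ with $t_a\in[0,1]$. We write $w_a:=w_{i_aj_a}(t_a)$. A \emph{revisiting policy} scans a fixed list of entries, and attempts $(i_a,j_a)$ if and only if $S\le t_a$ and item $i_a$ has not been attempted. The policy is \emph{skipping-adaptive} if the entries have distinct items. The best expected utility of a skipping-adaptive policy is $\skadpt(I)$.
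\end{definition}

In the notation of~\cite{BBCEPT}, the skipping threshold of $a$ is $1-t_a$.

\paragraph{Idling Runs.}
A list is \emph{sorted} if its times $t_a$ are non-decreasing. We write $b<a$ if $b$ precedes $a$. Give every entry an independent size $s_a$, distributed as $s_{i_aj_a}$. We say that $b$ \emph{blocks} $a$ if $b<a$ and $t_b+s_b>t_a$. The \emph{idling run} of a sorted list scans it and \emph{starts} each entry that is not blocked by a previously started entry. It describes a machine that waits until exactly $t_a$ to start $a$. Three facts are immediate.
\begin{itemize}
\item[(F1)] Whether $a$ is started by the run, or attempted by a policy, is independent of $s_a$.
\item[(F2)] The intervals $[t_a,t_a+s_a)$ of started entries are disjoint, and each entry is blocked by at most one started entry.
\item[(F3)] If a policy on a sorted list misses $a$ because $S>t_a$ (possibly after an overflow), then the last entry it attempted before $a$ blocks $a$.
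\end{itemize}

\begin{definition}[Fractional schedule]
A \emph{fractional schedule} is a finite sorted list $\mathcal A$ with weights $x_a\ge0$ such that $w_a\ge0$ for all $a$, and
\begin{align}
\sum_{a:\,i_a=i}x_a&\le1&&\text{for every item }i,\label{eq:item}\\
\sum_a x_a\Pr[t_a\le t<t_a+s_a]&\le1&&\text{for every }t.\label{eq:load}
\end{align}
Its \emph{value} is $w\cdot x=\sum_aw_ax_a$.
\end{definition}

These are the finitely supported solutions of the time-indexed LP. The next lemma is proved in Appendix~\ref{app:lp}.

\begin{lemma}\label{lem:lp}
For every $\eps\in(0,1)$ there is a fractional schedule of value at least $(1-\eps)\adapt(I)$. It can be computed deterministically in time polynomial in the input size and $1/\eps$.
\end{lemma}

\section{Roadmap}

Section~\ref{sec:lb} proves the lower bound of $2$ and the barrier for LP rounding. Section~\ref{sec:ub}, which can be read independently, proves the three upper bounds. Section~\ref{sec:app} gives two applications, and Appendix~\ref{app:lp} solves the LP.

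\section{Lower Bounds on Skipping-Adaptive Policies}\label{sec:lb}

\subsection{Warm-Up: Level Games}

Both constructions are easiest to describe as \emph{level games}. Such a game has $n\ge2$ items and levels $1,\dots,L+1$. Each choice $a$ of each item has a level $\ell_a\le L$, a reward $r_a>0$, and a random end level $e_a\in\{\ell_a,\dots,L+1\}$. Play begins at level $1$. At level $h$, the player may play any choice $a$ of an unused item with $\ell_a\ge h$. She earns $r_a$ and moves to level $e_a$.

\begin{lemma}\label{lem:embed}
For every level game and every $\beta\in(0,1)$ there is an instance $I$ of \mpk, with the same items and choices, such that the following hold.
\begin{itemize}
\item[(a)] $\adapt(I)$ is at least $1-\beta n$ times the optimal value of the game.
\item[(b)] $\skadpt(I)$ is at most the best value of the game when each item is restricted to one choice in advance.
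\item[(c)] Let $C\ge1$, and let $x\ge0$ be weights on the choices with total at most $1$ per item. Suppose that
\[
\sum_{a:\,\ell_a=\ell}x_a+\sum_{a:\,\ell_a<\ell}x_a\Pr[e_a>\ell]\le C\qquad\text{for all }\ell\le L.
\]
Then $I$ has a fractional schedule of value $\sum_ar_ax_a/(C+\beta n)$.
\end{itemize}
Identical items of the game are identical in $I$.
\end{lemma}

\begin{proof}
Let $\sigma_\ell=(2n)^{\ell-L-2}$, so that $n\sigma_\ell=\sigma_{\ell+1}/2$ and $n\sigma_{L+1}=1/2$. Every item has value $v=\max_ar_a/\beta$. Choice $a$ costs $v-r_a$. With probability $\beta$ it has the \emph{fatal} size $1-n\sigma_{\ell_a}$, and otherwise it has size $\sigma_{e_a}$.

Define the level $h$ of the knapsack to be $1$ if it is empty, and $L+1$ if a fatal size has occurred. Otherwise let $h$ be the largest index such that $\sigma_h$ has been realized. Consider an attempt of $a$.

If $\ell_a\ge h$, then $S\le n\sigma_{\ell_a}$ and every outcome fits. The attempt earns $r_a$, and the new level is $e_a$ unless the size is fatal. If $\ell_a<h$, then $S\ge\sigma_h>n\sigma_{\ell_a}$ and the fatal size overflows. The attempt earns at most $r_a-\beta v\le0$ in expectation, and the level does not fall.

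For (a), copy an optimal strategy of the game until the first fatal size. For (b), fix the choices. The optimal continuation value of the game is non-negative, non-increasing in the level, and non-decreasing in the set of unused items. By the previous paragraph, utility so far plus continuation value is a supermartingale under every policy for $I$.

For (c), turn $a$ into an entry with $t_a=n\sigma_{\ell_a}$, so that $w_a=r_a$. It suffices to bound the left side of~\eqref{eq:load} at the times $t=n\sigma_\ell$, since it increases only there. If $\ell_a<\ell$, $e_a\le\ell$ and the size is not fatal, then $t_a+s_a\le\frac32\sigma_\ell<t$. So the left side is at most $C+\beta n$, and we divide $x$ by this number.
\end{proof}

\subsection{Skipping-Adaptive vs.\ Fully-Adaptive Policies}

\begin{theorem}\label{thm:lb}
For every $n\ge2$ there is an instance $I$ of \mpk\ with $n$ identical items such that
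\[
\frac{\adapt(I)}{\skadpt(I)}\ge2-O(n^{-1/6}).
\]
\end{theorem}

\begin{proof}
Let $\eps=n^{-1/2}$. Let $D$ be $0$ with probability $1-\eps$, and $d$ with probability $\eps^2(1-\eps)^{d-1}$ for each $d\ge1$. Then $\E[D]=1$ and $\E[D^2]\le2/\eps$. Take $L=n$. Every item has one choice at each level $\ell\le n$, with reward $1$ and end level $\min\{\ell+D,n+1\}$. We apply Lemma~\ref{lem:embed} with $\beta=n^{-2}$, so it suffices to analyze the game.

\emph{Adaptive choices.} Always play the choice at the current level. For $k\le n-n^{5/6}$, the $k$-th play takes place unless $k-1$ independent copies of $D$ sum to at least $n$. By Chebyshev's inequality this has probability at most $2n^{3/2}/n^{5/3}$. Hence the game has value at least $(1-O(n^{-1/6}))n$.

\emph{Fixed choices.} Suppose $n_\ell$ items are restricted to level $\ell$, where $\sum_\ell n_\ell\le n$. Set $V_\ell=0$ for $\ell>n$. For $\ell=n,\dots,1$ and $1\le r\le n_\ell$, define
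\begin{gather*}
Y_\ell=\sum_{d\ge1}\eps(1-\eps)^{d-1}V_{\ell+d},\qquad V(\ell,0)=V_{\ell+1},\\
V(\ell,r)=1+(1-\eps)V(\ell,r-1)+\eps Y_\ell,\qquad V_\ell=V(\ell,n_\ell).
\end{gather*}
Follow the pair $(V,Y)=(V(\ell,r),Y_\ell)$ through this recursion, starting from $(0,0)$, and put $\Delta=\eps(V-Y)$. There are at most $2n$ steps, of two kinds.
\begin{itemize}
\item From $(\ell,r-1)$ to $(\ell,r)$: $V$ grows by $1-\Delta$, $Y$ is unchanged, and $\Delta$ becomes $\Delta+\eps(1-\Delta)$.
\item From $(\ell,n_\ell)$ to $(\ell-1,0)$: $V$ is unchanged, $Y$ grows by $\Delta$, and $\Delta$ becomes $(1-\eps)\Delta$.
\end{itemize}
Thus $\Delta$ stays in $[0,1]$, and $V$ never decreases along the recursion.

Suppose the player is at level $h$ and has $r$ unused items of that level. All items of higher levels are unused. We claim that she can earn at most $V(h,r)$ more. Indeed, by induction, playing at a level $\ell\ge h$ with $r'$ unused items is worth at most $V(\ell,r')\le V(h,r)$. So the game is worth at most $V_1$.

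To bound $V_1$, let $P=Y+\Delta^2/(2\eps)$. The two kinds of steps increase $P$ by
\[
\Delta(1-\Delta)+\tfrac\eps2(1-\Delta)^2\qquad\text{and}\qquad\Delta(1-\Delta)+\tfrac\eps2\Delta^2,
\]
respectively. Both are at most $\frac14+\frac\eps2$. Also $V-P=(\Delta-\Delta^2/2)/\eps\le1/(2\eps)$. Therefore
\[
V_1\le2n\Bigl(\frac14+\frac\eps2\Bigr)+\frac1{2\eps}=\frac n2+\frac32\sqrt n.\qedhere
\]
\end{proof}

\subsection{Skipping-Adaptive Policies vs.\ the LP}

The next result concerns the LP only. It does not show that the adaptivity gap exceeds $2$.

\begin{proposition}\label{prop:barrier}
Some instance $I$ has a fractional schedule of value greater than $2\cdot\skadpt(I)$.
\end{proposition}

\begin{proof}
Let $\delta>0$ be small and $K=\lceil\delta^{-3}\rceil$. The levels $1,\dots,L$ are divided into twelve \emph{stages} of $K$ consecutive levels, in the order of the table below. Each stage has its own item, except that $c$ and $a$ share one. This item has a choice at every level of the stage. The choice either ends at its own level, or \emph{jumps over} some of the following stages and ends at the first level after them.
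\begin{center}
\begin{tabular}{llll}
\toprule
Stage & Reward & Jumps over & Weight\\
\midrule
$o$ & $1+6\delta-15\delta^2$ & all later stages, always & $1-8\delta$\\
$d_0$ & $27\delta^2$ & $d_k$ w.p.\ $(8-k)\delta$ for $1\le k\le6$; never $c$ & $1$\\
$d_k$ $(1\le k\le6)$ & $\delta$ & $d_{k+1},\dots,d_6,c$ w.p.\ $\delta$ & $1$\\
$c$ & $1+4\delta-54\delta^2$ & $b$, always & $2\delta$\\
$b$ & $6\delta$ & $b',a$ w.p.\ $6\delta$ & $1$\\
$b'$ & $2\delta$ & $a$ w.p.\ $2\delta$ & $1$\\
$a$ & $1$ & nothing & $1-2\delta$\\
\bottomrule
\end{tabular}
\end{center}
The six events in the row of $d_0$ are nested. We apply Lemma~\ref{lem:embed} with $\beta=\delta^3$.

Spread the weight of each stage evenly over its $K$ choices. For each stage, add the weighted probability that earlier stages jump over it to the weighted probability that it makes a jump itself. Stage $o$ contributes $1-8\delta$. The other stages contribute nothing at $o$, $7\delta$ at $d_0$, and exactly $8\delta$ at every later stage. So part~(c) applies with $C=1+1/K$. Up to $O(\delta^3)$, it gives the value
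\[
(1-2\delta-63\delta^2)+27\delta^2+6\delta+(2\delta+8\delta^2)+6\delta+2\delta+(1-2\delta)=2+12\delta-28\delta^2 .
\]

Once the choices are fixed, one of $c$ and $a$ is missing. By backward induction, the game is worth the sum of the \emph{gains} of the remaining stages, where
\[
g_s=\Bigl(r_s-\sum_{s'}\Pr[s\text{ jumps over }s']\,g_{s'}\Bigr)^+ .
\]
If $a$ is kept, then $g_a=1$ and $g_{b'}=g_b=0$. Next $g_{d_k}=\delta(1-\delta)^{6-k}$ for $k\ge1$, and $g_{d_0}=O(\delta^3)$ because $\sum_{k=1}^6(8-k)=27$. These gains sum to $1+6\delta-15\delta^2+O(\delta^3)$.

If $c$ is kept, then $g_{b'}=2\delta$, $g_b=6\delta-12\delta^2$ and $g_c=1-2\delta-42\delta^2$. Next $g_{d_k}\le\delta(1-g_c)=2\delta^2+42\delta^3$ for $k\ge1$, and $g_{d_0}\le27\delta^2$. The sum is again at most $1+6\delta-15\delta^2+O(\delta^3)$.

Stage $o$ replaces the sum by its maximum with $r_o$. Hence $2\cdot\skadpt(I)\le2+12\delta-30\delta^2+O(\delta^3)$, which is below the fractional value for small $\delta$.
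\end{proof}

\section{Upper Bounds with Limited Adaptivity}\label{sec:ub}

\subsection{\texorpdfstring{$16/7$}{16/7} Skipping-Adaptive Policy}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given an instance $I$ of \mpk, outputs a skipping-adaptive policy $\pi_I$ with
\[
\frac{\adapt(I)}{\E[\utility(\pi_I)]}\le\frac{16}7 .
\]
The inequality $\adapt(I)\le\frac{16}7\,\skadpt(I)$ holds for arbitrary size distributions.
\end{theorem}

We analyze idling runs. A real policy does not wait, so it may attempt an entry that the run rejects and be delayed as a result. Deleting some entries in advance removes this danger.

\begin{lemma}[Pruning]\label{lem:prune}
Let $B$ be a sorted list, and let $A$ be a sublist with distinct items. One can compute in polynomial time a sublist of $A$ whose skipping-adaptive policy has expected utility at least
\[
\sum_{a\in A}w_a\Pr[\text{the idling run of $B$ starts }a].
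\]
\end{lemma}

\begin{proof}
Going backward through $A$, set $g_a=(w_a-\sum_{b\in A}g_b\Pr[a\text{ blocks }b])^+$, and keep the entries with $g_a>0$. Let $G_a=g_a+\sum_{b\in A}g_b\mathbf 1[a\text{ blocks }b]$, which is a function of $s_a$. Then $\E[G_a]\ge w_a$, with equality for kept entries.

By (F3), every kept entry is attempted or is blocked by an attempted entry. By (F2), every entry is counted at most once in the $G_a$ of the started entries. Hence, on every outcome,
\[
\sum_{a\text{ attempted}}G_a\ \ge\ \sum_{b\in A}g_b\ \ge\sum_{a\in A\text{ started}}G_a .
\]
Take expectations using (F1), and note that an attempt of $a$ earns at least $w_a$ in expectation.
\end{proof}

\paragraph{An overview of the algorithm.}
Fix a fractional schedule $(\mathcal A,x)$. Let $z_a\ge0$ be numbers with $\sum_{a:i_a=i}z_a\le1$ for every $i$. Each item independently \emph{picks} at most one of its entries, picking $a$ with probability $z_a$. Let $X$ be the idling run of the picked entries. Let $Y_i$ be the run with the pick of item $i$ deleted, using the same sizes.

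For any $a\in\mathcal A$, picked or not, call a run \emph{free at $a$} if no entry that it starts blocks $a$, and \emph{busy at $a$} otherwise. Define
\[
f_a:=\Pr[Y_{i_a}\text{ is free at }a],\qquad q_a:=\Pr[X\text{ starts }a]=z_af_a .
\]
The last equality holds because, if $a$ is picked, $X$ and $Y_{i_a}$ agree before $a$. Since $f_a$ depends only on the $z_b$ with $b<a$, we can choose the $z_a$ one at a time so that $q_a\approx\gamma x_a$, where
\[
\gamma:=0.438 .
\]

\begin{algo}[Calibrated rounding]\label{alg:main}\leavevmode
\begin{enumerate}
\item Compute $(\mathcal A,x)$ by Lemma~\ref{lem:lp} with $\eps=10^{-4}$.
\item For each $a\in\mathcal A$ in order, estimate $f_a$ by simulation. Let $\hat f_a$ be the estimate plus $\frac12\cdot10^{-5}$, and set
\[
z_a=\min\Bigl\{\gamma x_a/\hat f_a,\ \ 1-\sum_{b<a:\,i_b=i_a}z_b\Bigr\}.
\]
\item Draw the picks afresh, prune the picked list by Lemma~\ref{lem:prune}, and return its policy.
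\end{enumerate}
\end{algo}

The main step is to show that no item runs out of probability in Step~2. We first prove the integral inequality that this needs.

\begin{lemma}\label{lem:integral}
Let $\lambda(\theta)=e^{\theta-9/16}$, and let $\phi:[0,1]\to\{0,1\}$ be a step function. Put $H(\theta)=\int_0^\theta\lambda(1-2\phi)$ and $M(\xi)=\max_{\tau\in[\xi,1]}H(\tau)$. Then
\[
\int_0^1\phi\cdot(\lambda-1+M-H)\ \le\ \int_0^1(\lambda-1)^+ .
\]
\end{lemma}

\begin{proof}
Where $M=H$, the inequality holds pointwise. So it suffices to prove it on each component $(s,u)$ of the open set $\{\xi\in(0,1):M(\xi)>H(\xi)\}$. We have $M(u)=H(u)$. For $\xi\in(s,u)$, a maximizer $\tau$ of $H$ on $[\xi,1]$ satisfies $M(\tau)=H(\tau)$, so $\tau\ge u$ and $M(\xi)=H(u)$.

Let $\kappa=\lambda(u)$, $G(\theta)=\int_s^\theta\phi$, and $h=G(u)$. Since $\lambda'=\lambda$, for $\xi\in(s,u)$ we have
\[
\lambda(\xi)-1+H(u)-H(\xi)=\kappa-1-2\int_\xi^u\lambda\phi .
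\]
Multiply by $\phi(\xi)$ and integrate over $(s,u)$. The left side of the lemma on this interval is
\begin{equation}\label{eq:Q}
Q:=(\kappa-1)h-2\int_s^u\lambda\phi G\ \le\ (\kappa-1)h-2\lambda(s)\int_0^hye^y\,dy .
\end{equation}
Here we used $\theta\ge s+G(\theta)$, so that $\lambda(\theta)\ge\lambda(s)e^{G(\theta)}$, and substituted $y=G(\theta)$.

\emph{Case 1: $u-s-h\le\ln2$.} Then $2\lambda(s)\ge\kappa e^{-h}$. As $\int_0^hye^y\,dy=(h-1)e^h+1$,
\[
Q\le(\kappa-1)h-\kappa(h-1+e^{-h})=\int_{u-h}^u(\lambda-1)\le\int_s^u(\lambda-1)^+ .
\]

\emph{Case 2: $u-s-h>\ln2$.} Then $h<1-\ln2$ and $\lambda(s)<\kappa/2<1$. If $\kappa\le1$, then $Q\le0$ and we are done. Otherwise $\int_s^u(\lambda-1)^+=\kappa-1-\ln\kappa$. The function $e^y(1-y)$ is decreasing for $y\ge0$, so for $0\le y\le1-\ln2$,
\[
2\lambda(s)e^y(1-y)\ge2e^{-9/16}\cdot\frac e2\ln2=e^{7/16}\ln2>1 .
\]
Substituting into~\eqref{eq:Q},
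\[
Q\le(\kappa-1)h-\int_0^h\frac y{1-y}\,dy=\kappa h+\ln(1-h)\le\kappa-1-\ln\kappa .
\]
The last step is $\ln y\le y-1$ at $y=\kappa(1-h)$.
\end{proof}

\begin{lemma}\label{lem:key}
If $q_a\le\gamma x_a$ for every $a\in\mathcal A$, then $\sum_{a:i_a=i}z_a<1$ for every item $i$.
\end{lemma}

\begin{proof}
Say that a run \emph{covers} $a$ if it starts some $b\le a$ with $t_b+s_b>t_a$. In particular, a run that is busy at $a$ covers $a$. By (F1) and~\eqref{eq:load},
\begin{equation}\label{eq:cover}
\Pr[X\text{ covers }a]\le\sum_{b\le a}q_b\Pr[t_b+s_b>t_a]\le\gamma .
\end{equation}
Suppose that the sum in the statement equals $1$ for item $i$. Below, $a,c,c'$ denote entries of $i$, and $Y=Y_i$.

\emph{The coupling.} Condition on $\omega$, which consists of all the sizes and the picks of the other items. This determines $Y$. It also determines the run $X^c$ that occurs if $i$ picks $c$. If $X^c$ and $Y$ are both free at some $c'>c$, then they agree from $c'$ on, since neither has started anything that blocks $c'$ or a later entry.

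Call $c$ \emph{live at $a$} if all of the following hold: $c\le a$; $Y$ is free at $c$; $s_c>0$; and there is no $c'$ with $c<c'\le a$ at which both $X^c$ and $Y$ are free. We make two observations.
\begin{itemize}
\item[(i)] If $Y$ is free at $a$ and $c$ is live at $a$, then $X^c$ covers $a$.

If $c=a$, then $X^c$ starts $a$ and $s_a>0$. If $c<a$, then $X^c$ is busy at $a$ by the definition of liveness.
\item[(ii)] If $Y$ is busy at $a$ and $c$ is not live at $a$, then $X^c$ covers $a$.

If $c\ge a$, the two runs agree before $a$. If $c<a$, then $c$ was not started, or it had size zero and blocked nothing, or the runs have merged by $a$. In each case $X^c$ is busy at $a$ as well.
\end{itemize}

\emph{Averaging over the pick.} Partition $[0,1)$ into consecutive intervals of lengths $z_c$, in the order of the entries of $i$. Let $c(\theta)$ be the entry whose interval contains $\theta$. Item $i$ picks $c(\xi)$ for a uniform $\xi$ independent of $\omega$. Define
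\[
\phi(\theta)=\mathbf 1[Y\text{ is free at }c(\theta)],\qquad
W(\theta)=\bigl|\{\xi<\theta:c(\xi)\text{ is live at }c(\theta)\}\bigr|,
\]
where $|\cdot|$ denotes length. If $\phi(\theta)=1$, then by (i), $X$ covers $c(\theta)$ with conditional probability at least $W(\theta)$. If $\phi(\theta)=0$, then no $c(\xi)$ with $\xi\ge\theta$ is live at $c(\theta)$, so by (ii) this probability is at least $1-W(\theta)$. Averaging over $\omega$ and using~\eqref{eq:cover} gives $\E[\phi W+(1-\phi)(1-W)]\le\gamma$. Equivalently,
\begin{equation}\label{eq:balance}
\E\bigl[\phi(\theta)+W(\theta)(1-2\phi(\theta))\bigr]\ge1-\gamma\qquad\text{for every }\theta\in[0,1).
\end{equation}

\emph{Integrating.} Fix $\omega$ and $\xi$. An entry that stops being live never becomes live again. So the $\theta>\xi$ for which $c(\xi)$ is live at $c(\theta)$ form an interval from $\xi$ to some $\tau(\xi)\ge\xi$. This interval is empty if $\phi(\xi)=0$. In the notation of Lemma~\ref{lem:integral}, exchanging the order of integration gives
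\[
\int_0^1\lambda W(1-2\phi)=\int_0^1\phi(\xi)\bigl(H(\tau(\xi))-H(\xi)\bigr)\,d\xi\le\int_0^1\phi\cdot(M-H).
\]
That lemma therefore shows, for every $\omega$, that
\[
\int_0^1\phi\ \ge\ \int_0^1\lambda\bigl(\phi+W(1-2\phi)\bigr)-\int_0^1(\lambda-1)^+ .
\]
We have $\int_0^1\lambda=e^{7/16}-e^{-9/16}>0.979$ and $\int_0^1(\lambda-1)^+=e^{7/16}-\frac{23}{16}<0.1114$. Taking expectations and using~\eqref{eq:balance},
\[
\sum_cq_c=\sum_cz_cf_c=\E\int_0^1\phi\ >\ 0.562\cdot0.979-0.1114\ >\ 0.4387\ >\ \gamma .
\]
But $\sum_cq_c\le\gamma\sum_cx_c\le\gamma$ by~\eqref{eq:item}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use $O(\log(2|\mathcal A|))$ fresh simulations for each estimate in Algorithm~\ref{alg:main}. By Hoeffding's inequality and a union bound, with probability at least $1-10^{-4}$ we have $f_a\le\hat f_a\le f_a+10^{-5}$ for all $a$. Condition on estimates with this property.

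Then $q_a=z_af_a\le\gamma x_a$ for all $a$. By Lemma~\ref{lem:key}, the minimum in Step~2 is always attained by its first term, so $q_a=\gamma x_af_a/\hat f_a$.

If $Y_{i_a}$ is busy at $a$, then $X$ is busy at $a$ or $X$ starts an entry of item $i_a$. Each of these events has probability at most $\gamma$, by~\eqref{eq:cover} and~\eqref{eq:item}. Hence $f_a\ge1-2\gamma=0.124$, and $q_a\ge(1-10^{-4})\gamma x_a$.

Apply Lemma~\ref{lem:prune} with $A=B$ the picked list, and average over the picks. The returned policy earns at least $\sum_aw_aq_a$ in expectation. This bound is non-negative even if the estimates fail. Altogether,
\[
\E[\utility(\pi_I)]\ge(1-10^{-4})^3\cdot0.438\cdot\adapt(I)>\frac7{16}\,\adapt(I).
\]
Finite supports were needed only for the running time, so the bound on $\skadpt(I)$ holds in general.
\end{proof}

\subsection{\texorpdfstring{$2+o(1)$}{2+o(1)} Skipping-Adaptive Policy for Repeated Items}

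A \emph{type} is a maximal set of identical items. When types are large, we can sample the entries independently, and the loss in Lemma~\ref{lem:key} disappears. The result matches Theorem~\ref{thm:lb}.

\begin{theorem}\label{thm:copies}
If every type has at least $K\ge2$ items, a randomized polynomial-time algorithm outputs a skipping-adaptive policy $\pi_I$ with
\[
\frac{\adapt(I)}{\E[\utility(\pi_I)]}\le2+O\Bigl(\sqrt{\frac{\log K}K}\Bigr).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $K$ is large. Take $(\mathcal A,x)$ from Lemma~\ref{lem:lp} with $\eps=1/K$. Let $\rho<1$ be a rational between $\sqrt{2\ln K/K}$ and twice that. Put
\[
f_a=1-\frac{1-\rho}2\sum_{b<a}x_b\Pr[b\text{ blocks }a]\ \ge\ \frac12,\qquad z_a=\frac{(1-\rho)x_a}{2f_a}\le(1-\rho)x_a .
\]
Include each entry in a list $B$ independently with probability $z_a$. By induction along $\mathcal A$, using (F1) and (F2), the idling run of $B$ is free at $a$ with probability $f_a$, and starts $a$ with probability $(1-\rho)x_a/2$.

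Consider a type with $k$ items. If $B$ has more than $k$ entries of this type, delete them all. Otherwise reassign them to distinct items of the type. Call the resulting list $A$.

An entry $a$ is deleted only if it is included together with at least $k$ other entries of its type. The number of other such entries is a sum of independent indicators with mean at most $(1-\rho)k$. By a Chernoff bound, $a$ is deleted with probability at most $z_ae^{-\rho^2k/2}\le x_a/K$. Lemma~\ref{lem:prune}, applied to $A$ and $B$, now gives expected utility at least
\[
\Bigl(\frac{1-\rho}2-\frac1K\Bigr)\,w\cdot x\ \ge\ \Bigl(\frac{1-\rho}2-\frac1K\Bigr)\Bigl(1-\frac1K\Bigr)\adapt(I).\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{$2+\eps$}{2+epsilon} Revisiting Policy}

\begin{theorem}\label{thm:revisit}
For every $\eps\in(0,1)$, a deterministic algorithm computes a revisiting policy with expected utility at least $\frac{1-\eps}2\adapt(I)$, in time polynomial in the input size and $1/\eps$.
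\end{theorem}

The algorithm builds its list from the end. It adds an entry when the entry can pay for its item, for itself, and for the entries it would block.

\begin{algo}[Backward sweep]\label{alg:sweep}
The input is a step $\eta>0$ and prices $u_i\ge0$. Set $t_0=1$, and write $N_\ell(t)=|\{1\le k\le\ell:t_k<t\}|$. For $\ell=1,\dots,L_{\max}:=\lceil nw_{\max}/\eta\rceil$:
\begin{enumerate}
\item Among the triples $(i,j,t)$ with $0\le t\le t_{\ell-1}$ and
\begin{equation}\label{eq:test}
w_{ij}(t)\ \ge\ u_i+\eta+\eta\,\E[N_{\ell-1}(t+s_{ij})],
\end{equation}
let $a_\ell=(i_\ell,j_\ell,t_\ell)$ be one with the largest $t$. If there is none, stop.
\item In the \emph{rising-price} version only, increase $u_{i_\ell}$ by $\eta$.
\end{enumerate}
Return the sorted list $(a_L,\dots,a_1)$ of the entries found.
\end{algo}

Both sides of~\eqref{eq:test} are left-continuous in $t$, so the largest $t$ exists. For finite supports it is $t_{\ell-1}$, or it has the form $t_k-s$ with $0\le k<\ell$ and $s$ in a support. Thus each step examines polynomially many candidates. They share the common denominator of the input sizes, so they have polynomial length.

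Note that $a_\ell$ blocks exactly $N_{\ell-1}(t_\ell+s_{a_\ell})$ entries of the returned list.

\begin{lemma}\label{lem:dual}
In both versions, $\adapt(I)\le\eta L+\sum_iu_i+n\eta$, where $u$ is the final price vector.
\end{lemma}

\begin{proof}
If $L=L_{\max}$, then $\eta L\ge nw_{\max}\ge\adapt(I)$. Otherwise fix $(i,j,t)$, and let $\ell=|\{1\le k\le L:t_k\ge t\}|$. Then $t\le t_\ell$, and either $\ell=L$ or $t>t_{\ell+1}$. So the triple failed~\eqref{eq:test} in step $\ell+1$. Prices never fall, and $N_\ell(t+s)=N_L(t+s)-N_L(t)$ for $s\ge0$. Hence
\[
w_{ij}(t)\le u_i+\eta+\eta\,\E[N_L(t+s_{ij})-N_L(t)].
\]
Sum this over the attempts of any policy and take expectations. Each item occurs at most once, and the increments of $N_L$ telescope to at most $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:revisit}]
Run the rising-price version from $u=0$ with $\eta=\eps w_{\max}/n$. The final prices sum to $\eta L$, so Lemma~\ref{lem:dual} gives $2\eta L\ge(1-\eps)\adapt(I)$.

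Consider the revisiting policy of the returned list. By (F3), each entry is attempted, or shares its item with an entry attempted earlier, or is blocked by such an entry. Therefore
\[
L\le\sum_{a_\ell\text{ attempted}}\Bigl(1+|\{k<\ell:i_k=i_\ell\}|+N_{\ell-1}(t_\ell+s_{a_\ell})\Bigr).
\]
The price of $i_\ell$ in step $\ell$ was $\eta\,|\{k<\ell:i_k=i_\ell\}|$. Multiply by $\eta$ and take expectations. By (F1) and~\eqref{eq:test}, the policy earns at least $\eta L$.
\end{proof}

\section{Applications: Knapsack Contracts and Correlated Rewards}\label{sec:app}

\paragraph{Knapsack Contracts.}
Barak et al.~\cite[Proposition~7.1]{BBCEPT} show that a polynomial-time $c$-approximation for \mpk\ yields one for their Knapsack Contracts problem, with items as agents and choices as contracts. By Theorem~\ref{thm:main}, a principal who fixes an order of the agents, with one contract and one cutoff time for each, can secure $7/16$ of her optimal utility.

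\paragraph{Correlated Stochastic Knapsack.}
In this problem, item $i$ has a non-negative reward $R_i$ that may depend on its size $s_i$. Set $w_i(t)=\E[R_i\mathbf 1[s_i\le1-t]]$. This function is non-increasing and left-continuous. For finite supports, it is a step function with jumps only at the points $1-s$. Our upper bounds use nothing else about $w$, so all three apply. In particular, Theorem~\ref{thm:revisit} gives a deterministic polynomial-time $(2+\eps)$-approximation for the problem without cancellation, with binary sizes and no extra capacity.

\section{Conclusion}

In the worst case, skipping-adaptive policies for Pandora's Knapsack lose a factor between $2$ and $16/7$. The factor tends to exactly $2$ when items have many copies.

We leave open whether it is $2$ on all instances. By Proposition~\ref{prop:barrier}, a proof would need a stronger bound on $\adapt$ than the time-indexed LP. Our lower bound uses many choices per item and a large $\alpha$, so the gap may also be smaller for single-choice items or for bounded $\alpha$.

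\appendix

\section{Solving the Time-Indexed LP in Polynomial Time}\label{app:lp}

We run the sweep with fixed prices, and update the prices between sweeps by projected gradient steps~\cite{Zinkevich}.

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Scale utilities so that $w_{\max}=1$, and let $\eta=\eps/(2n)$. Given $u\in[0,1]^n$, run Algorithm~\ref{alg:sweep} with fixed prices. Let $x_a$ be the probability that the idling run of its list starts $a$. By (F1) and (F2), $x$ satisfies~\eqref{eq:load} and can be computed from
\[
x_a=1-\sum_{b<a}x_b\Pr[b\text{ blocks }a].
\]
Every entry is started or is blocked by a started entry. So~\eqref{eq:test} gives $\sum_ax_a(w_a-u_{i_a})\ge\eta L$. It also shows that $w_a>0$ for every entry. Put $d_i=\sum_{a:i_a=i}x_a-1$, so that $|d_i|\le L_{\max}$. By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:lagr}
w\cdot x-u\cdot d\ \ge\ \eta L+\sum_iu_i\ \ge\ \adapt(I)-\eps/2 .
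\end{equation}

Let $\beta=\eps/(2nL_{\max}^2)$ and $R=\lceil2n/(\beta\eps)\rceil$. Start from $u^1=0$. In round $r=1,\dots,R$, compute $x^r$ and $d^r$ from $u^r$ as above, and let $u^{r+1}$ be the projection of $u^r+\beta d^r$ onto $[0,1]^n$. For every $u\in[0,1]^n$,
\[
\|u^{r+1}-u\|_2^2\le\|u^r-u\|_2^2+2\beta(u^r-u)\cdot d^r+\beta^2nL_{\max}^2 .
\]
Summing over $r$ gives
\[
\frac1R\sum_r(u-u^r)\cdot d^r\le\frac n{2\beta R}+\frac{\beta nL_{\max}^2}2\le\frac\eps2 .
\]

Merge the $R$ lists into one sorted list, and let $\bar x$ and $\bar d$ be the averages of the $x^r$ and the $d^r$. Then $\bar x$ satisfies~\eqref{eq:load}. Take $u_i=\mathbf 1[\bar d_i>0]$ and average~\eqref{eq:lagr} to get
\[
w\cdot\bar x-\sum_i\bar d_i^{\,+}\ge\adapt(I)-\eps\ge(1-\eps)\adapt(I).
\]
Finally, divide the weights of each item $i$ by $1+\bar d_i^{\,+}$. This enforces~\eqref{eq:item}. It costs at most $\sum_i\bar d_i^{\,+}$ in value, since $w_a\le1$.

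There are polynomially many rounds and entries. All the $x^r_a$ are integer multiples of $D^{-L_{\max}}$, where $D$ is the common denominator of the input probabilities. So all numbers, including the prices, keep polynomial length.
\end{proof}

\end{document}
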